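\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Sp}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\dv}{\mathrm d}
\newcommand{\s}{\mathrm s}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Derivative principles on all symmetric spaces]{Derivative principles on all symmetric spaces\\ and for all Dyson indices}
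\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A derivative principle recovers the eigenvalue law of an invariant random matrix from the law of simpler quantities, such as its diagonal entries. Kieburg and Zhang proved such principles for six matrix spaces under smoothness assumptions, and asked for a treatment of all symmetric spaces. We prove an explicit derivative principle, with uniqueness, for every invariant ensemble on every Riemannian symmetric space of flat, non-compact or compact type, and more generally for every root system with positive multiplicities. No regularity is assumed. The operator consists of one fractional derivative for each positive root, followed by an integral over the cone of these roots. On a symmetric space it is a differential operator exactly when all root multiplicities are even. In type $A$ we evaluate it as an $n(n-1)/2$-fold integral for every $\beta>0$. This includes the real symmetric matrices.
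\end{abstract}

\maketitle

\section{Introduction}

When independent random vectors are added, their laws are convolved. For independent Hermitian random matrices this remains true of the diagonal entries, but not of the eigenvalues. If the matrices are unitarily invariant, the following result lets one pass from the former to the latter. We write $\Delta(x)=\prod_{i<j}(x_i-x_j)$.

\begin{proposition}[Derivative principle, see \cite{CDKW,MZB,KZ}]
Let $X$ be a unitarily invariant $n\times n$ Hermitian random matrix. Let $f$ be the density of its eigenvalues $x_1>\dots>x_n$ and $w$ the density of its diagonal. If $w$ is sufficiently smooth and integrable, then
\begin{equation}\label{classical}
f(x)=\frac{1}{\prod_{j=1}^{n-1}j!}\,\Delta(x)\,\Delta(-\partial)w(x).
\end{equation}
\end{proposition}

Kieburg and Zhang \cite{KZ} found analogues of \eqref{classical} for antisymmetric, anti-self-dual, complex rectangular, complex positive definite and unitary matrices. They proved that the function $w$, called the \emph{weight}, is unique. Their results assume that the weight has a number of integrable derivatives quadratic in $n$. They also showed that no linear differential operator of finite order can do the same for real symmetric matrices, and they left open whether all symmetric spaces admit a unified treatment. This leads to the question:
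\begin{center}\itshape
What replaces \eqref{classical} on an arbitrary symmetric space,\\ and when is it a differential operator?
\end{center}

In harmonic analysis the map from $f$ to $w$ is the Abel transform. Its inverse can always be written as a two-sided Fourier multiplier followed by the dual Abel transform \cite{He05,Tr}. This restates the spherical inversion formula, and does not have the form \eqref{classical} even for Hermitian matrices. Inversions resembling \eqref{classical} are known in particular families. In rank one they are fractional derivatives \cite{Ko}. For even multiplicities they are the shift operators of Heckman and Opdam \cite{HS,OP,dJ06,BOP}, and combining these two tools covers some further spaces \cite{Be}. Sawyer \cite{Sa97,Sa06} inverted the Abel transform on the non-compact symmetric spaces of type $A$, including $\mathrm{SL}(n,\R)/\mathrm{SO}(n)$. We know of no such formula for a general root system and multiplicity.

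The present work answers the question with the operator
\begin{equation}\label{D}
\D h(x)=\delta(x)^{1/2}\int_{C^*}\big[c(-\partial)^{-1}h\big](x+y)\,\kappa_x(\dv y).
\end{equation}
Here $\delta$ is the Jacobian of the eigenvalue decomposition, $C^*$ is the cone spanned by the positive roots, and $c(-\partial)^{-1}$ is a product of one-sided fractional derivatives along these roots. The measure $\kappa_x$ is given explicitly in \eqref{kflat} and \eqref{kcurved}.

\begin{theorem}[Main theorem]\label{main}
Consider a Riemannian symmetric space of flat, non-compact or compact type or, more generally, a root system with positive multiplicities in one of the three settings of section~\ref{ens}.
\begin{enumerate}
\item The eigenvalue law $m$ and the weight $w$ of every invariant ensemble satisfy $m=\D w$, in the sense of Theorems~\ref{tflat}, \ref{tnc} and~\ref{tc}. This identity determines $w$. No density, smoothness or moments are required.
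\item On a symmetric space, the eigenvalue density is obtained from the weight by a differential operator if and only if all root multiplicities are even. If one is odd and the space is flat or non-compact, then for every regular point $x$ there are two smooth ensembles whose weights agree near $x$ but whose eigenvalue densities differ at $x$ (Theorem~\ref{tloc}).
\item For the root system $A_{n-1}$ and every Dyson index $\beta>0$, the operator $\D$ is $\Delta(-\partial)$ followed by an $n(n-1)/2$-fold integral with an elementary kernel (Theorem~\ref{tA} and Corollary~\ref{creal}).
\end{enumerate}
\end{theorem}

The ``if'' in (2) is the known theory of shift operators. To illustrate (3), take an orthogonally invariant real symmetric matrix whose diagonal has a Schwartz density $w$. Then, as an iterated integral,
\begin{equation}\label{realsym}
f(x)=\prod_{l=1}^n\frac{\pi^{1-l/2}}{\Gamma(l/2)}\;\Delta(x)\int\big[\Delta(-\partial)w\big](d)\prod_{l=1}^{n-1}\frac{\Delta(x^{(l)})\,\dv x^{(l)}}{\prod_{i,j}|x^{(l)}_i-x^{(l+1)}_j|^{1/2}} .
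\end{equation}
Here $x^{(n)}=x$, the vector $x^{(l)}\in\R^l$ ranges over $x^{(l)}_1>x^{(l+1)}_1>x^{(l)}_2>\dots>x^{(l)}_l>x^{(l+1)}_l$, and $d_1+\dots+d_l=\sum_ix^{(l)}_i$. This special case is an additive counterpart of Sawyer's formula.

Several of our tools have earlier sources. Formula \eqref{D} is modelled on Levin's representation of one-dimensional Jost solutions \cite{Mar}. Replacing the spherical function by one term of its Harish-Chandra expansion is the device behind the Paley--Wiener theorem of Helgason and Gangolli, and our bound on \eqref{kcurved} adapts Gangolli's estimate \cite{He84}. In the flat case we use the differential equation along rays of \cite{dJ93,RJ}. Chains of reflections describe its regular solution in \cite{JJLW}, whereas we need the solution that decays at infinity. The compact weight extends that of \cite{KZ} and is a radial form of Gindikin's horospherical Cauchy transform \cite{Gi}. The integrand in (3) occurs in eigenfunction formulae of Kazarnovski-Krol \cite{KK} for the trigonometric system and, with our contour and integer multiplicities, of Felder and Veselov \cite{FV}.

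Section~\ref{s2} fixes notation and lists the results we quote. Sections~\ref{s3} and~\ref{s4} treat additive and multiplicative ensembles, section~\ref{s5} gives the closed form in type $A$, and section~\ref{s6} decides locality. We conclude in section~\ref{s7}. Two lemmas are proved in the appendices.

\section{Preliminaries}\label{s2}

\subsection{Invariant ensembles}\label{ens}

Let $\fa$ be a Euclidean space of dimension $r$, with its inner product extended bilinearly. Let $R\subset\fa$ be a non-empty root system, which need not span $\fa$, and let $W$ be generated by the reflections $s_\alpha$. Fix positive roots $\alpha>0$, the open chamber $C$, the cone $C^*=\sum_{\alpha>0}\R_{\ge0}\alpha$ and the tube $\T=C+i\fa$. Recall that $x-\sigma x\in C^*\setminus\{0\}$ for $x\in C$ and $\sigma\in W\setminus\{e\}$. Fix $W$-invariant multiplicities $k_\alpha>0$, with $k_\alpha=0$ for $\alpha\notin R$, and put
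\[
\gamma=\sum_{\alpha>0}k_\alpha,\qquad \pi_k(\lambda)=\prod_{\alpha>0}\ip\alpha\lambda^{k_\alpha},\qquad \delta(x)=\prod_{\alpha>0}\s(\ip\alpha x)^{2k_\alpha}.
\]
These functions are positive on $C$ and are continued analytically to $\T$. The function $\s$ depends on the setting.
\begin{enumerate}
\item \emph{Flat.} $R$ is reduced but need not be crystallographic, $\s(t)=t$ and $\rho=0$. An ensemble is a probability measure $m$ on $\overline C$.
\item \emph{Non-compact.} $R$ is crystallographic but need not be reduced, $\s(t)=2\sinh(t/2)$ and $\rho=\frac12\sum_{\alpha>0}k_\alpha\alpha$. An ensemble is a probability measure $m$ on $\overline C$.
\item \emph{Compact.} $R$, $\s$ and $\rho$ are as in (2). We also fix a full lattice $\Lambda\supset R$ that pairs integrally with the coroots $\alpha^\vee$, and set $\Lambda_+=\Lambda\cap\overline C$. An ensemble is a $W$-invariant probability measure $m$ on the torus $\mathbb T=\fa/2\pi\Lambda^*$, whose normalised Haar measure is $\dv\theta$.
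\end{enumerate}
We call (2) and (3) the curved settings. There $Q_+$ denotes the set of sums of positive roots, including $0$.

A symmetric space with restricted roots $\Sigma$ and root multiplicities $d_\alpha$ has $R=2\Sigma$ and $k_{2\alpha}=d_\alpha/2$ in the curved settings. Its flat version is the tangent space $\mathfrak p$, for which $R$ consists of the indivisible roots and $k_\alpha=(d_\alpha+d_{2\alpha})/2$. In each case $m$ is the law of the radial part, or ``eigenvalues'', of a random point $X$ whose law is invariant under the isotropy group. This covers all ten Altland--Zirnbauer classes and the exceptional spaces.

\subsection{Multivariate transforms}

We write $\F h(\xi)=\int h(y)e^{i\ip\xi y}\dv y$. The distribution $t_+^{a-1}/\Gamma(a)$ is entire in $a$, and integrals with such a singularity at $t=0$ are understood by this continuation. Thus
\[
(-\partial_\alpha)^{k}h(x)=\frac1{\Gamma(-k)}\int_0^\infty h(x+t\alpha)\,t^{-k-1}\dv t
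\]
is Weyl's fractional derivative. In the flat setting we put $M=(2\pi)^{-r/2}|W|\int_Ce^{-|x|^2/2}\delta(x)\dv x$ and
\begin{equation}\label{cflat}
c(\lambda)^{-1}=\frac{|W|}{M}\pi_k(\lambda),\qquad c(-\partial)^{-1}=\frac{|W|}{M}\prod_{\alpha>0}(-\partial_\alpha)^{k_\alpha}.
\end{equation}
In the curved settings $c(\lambda)=\tilde c(\lambda)/\tilde c(\rho)$ and $c(-\partial)^{-1}=\tilde c(\rho)\prod_{\alpha>0}\mathcal E_\alpha$, where
\begin{equation}\label{ccurved}
\begin{split}
\tilde c(\lambda)&=\prod_{\alpha>0}\frac{\Gamma(\ip\lambda{\alpha^\vee}+\frac12k_{\alpha/2})}{\Gamma(\ip\lambda{\alpha^\vee}+\frac12k_{\alpha/2}+k_\alpha)},\\
\mathcal E_\alpha h(x)&=\frac1{\Gamma(-k_\alpha)}\int_0^\infty h(x+t\alpha^\vee)\,\frac{e^{-(k_\alpha+k_{\alpha/2}/2)t}}{(1-e^{-t})^{k_\alpha+1}}\,\dv t .
\end{split}
\end{equation}
By Euler's integrals, $c(-\partial)^{-1}$ multiplies $e^{-\ip\lambda\cdot}$ by $c(\lambda)^{-1}$ for $\lambda\in\T$. Since $C^*$ contains no line, it preserves the smooth functions that decay rapidly, with all derivatives, on translates of $C^*$. In the curved settings it also preserves boundedness of all derivatives there.

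\subsection{Spherical transforms}\label{sph}

Each $W$-invariant polynomial $p$ defines a $W$-invariant differential operator $L_p$, through the Dunkl operators in the flat setting and the Cherednik operators otherwise. It depends polynomially on $k$, and its transpose with respect to $\delta$ is $L_{p(-\cdot)}$. Local solutions of the system
\begin{equation}\label{system}
L_p\phi=p(\lambda)\phi\qquad\text{for all }p
\end{equation}
continue analytically along all paths that avoid the zeros of the $\s(\ip\alpha z)$. The spherical function $\phi_\lambda$ is the $W$-invariant analytic solution on $\fa$ with $\phi_\lambda(0)=1$. We quote the following from \cite{dJ93,dJ06,Op93,RJ} in the flat setting and from \cite{HS,Op95} in the curved ones.
\begin{enumerate}[(F1)]
\item $\phi_{i\xi}(x)$ is bounded on $\fa\times\fa$ and $W$-invariant in $\xi$, and $\phi_\rho=1$. The map $\psi\mapsto\tilde\psi(\xi)=\int_C\psi\,\phi_{i\xi}\,\delta\,\dv x$ is a bijection from $C_c^\infty(\fa)^W$ onto $\F C_c^\infty(\fa)^W$, and
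\[
\psi(x)=\frac1{(2\pi)^r|W|}\int_\fa\tilde\psi(-\xi)\,\phi_{i\xi}(x)\,\frac{\dv\xi}{|c(i\xi)|^2}.
\]
\item In the flat setting $\phi_\lambda(x)=|W|^{-1}\sum_\sigma E(\sigma x,\lambda)$. The Dunkl kernel $E$ is entire, satisfies $E(\sigma x,\sigma\lambda)=E(x,\lambda)$, and solves $T_\eta E(\cdot,\lambda)=\ip\eta\lambda E(\cdot,\lambda)$, where
\[
T_\eta g(x)=\partial_\eta g(x)+\sum_{\alpha>0}k_\alpha\frac{\ip\alpha\eta}{\ip\alpha x}\big(g(x)-g(s_\alpha x)\big).
\]
For $x,\lambda\in C$ one has $|E(\sigma x,\lambda)|\le e^{\ip x\lambda}$. By \cite[Theorem 2 and Corollary 2]{RJ},
\begin{equation}\label{RJ}
\lim_{t\to\infty}t^\gamma e^{-t\ip x\lambda}E(tx,\lambda)=\frac{M}{\pi_k(x)\pi_k(\lambda)}.
\end{equation}
\item In the curved settings $L=L_{\ip\cdot\cdot}$ satisfies $\delta^{1/2}L\delta^{-1/2}=\sum_j\partial_j^2-V$, with
\[
V(z)=\sum_{\alpha>0}k_\alpha(k_\alpha+2k_{2\alpha}-1)|\alpha|^2\sum_{j\ge1}je^{-j\ip\alpha z}=:\sum_{\nu\in Q_+\setminus\{0\}}V_\nu e^{-\ip\nu z}.
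\]
The Harish-Chandra series $\Phi_\lambda$ is the eigenfunction of $L$ of the form $e^{\ip{\lambda-\rho}z}\sum_{\nu\in Q_+}a_\nu e^{-\ip\nu z}$ with $a_0=1$. For generic $\lambda$, including all regular $\lambda\in i\fa$, the $\Phi_{\sigma\lambda}$ form a basis of solutions of \eqref{system} on $\T$, and $\phi_\lambda=\sum_\sigma c(\sigma\lambda)\Phi_{\sigma\lambda}$ on $C$.
\item For $\mu\in\Lambda_+$ one has $\phi_{\mu+\rho}=c(\mu+\rho)P_\mu$. The Jacobi polynomial $P_\mu$ is $e^{\ip\mu z}$ plus a finite combination of the $e^{\ip{\mu-\nu}z}$ with $\nu\in Q_+\setminus\{0\}$. The $P_\mu(i\theta)$ are a basis of the invariant trigonometric polynomials on $\mathbb T$, orthogonal for $|\delta(i\theta)|\dv\theta$. Their coefficients are non-negative by Freudenthal's recursion \cite{Ma00}, so $|\phi_{\mu+\rho}(i\theta)|\le1$.
\end{enumerate}

\begin{definition}[Weight of an ensemble]
In the flat and non-compact settings, put $\Sp m(\xi)=\int\phi_{i\xi}\,\dv m$. The weight is the tempered distribution $w$ with $\F w=\Sp m$. In the compact setting, put $\Sp m(\mu)=\int\phi_{\mu+\rho}(i\theta)\,m(\dv\theta)$. The weight is
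\begin{equation}\label{wc}
w(z)=\sum_{\mu\in\Lambda_+}\Sp m(\mu)\,e^{-\ip{\mu+\rho}z},\qquad \re z\in C\cap\operatorname{span}R .
\end{equation}
\end{definition}

If $R$ spans $\fa$, the series \eqref{wc} converges on a neighbourhood of $z+C^*$, with all derivatives bounded. Otherwise it is a distributional Fourier series in the angles orthogonal to $R$, and this holds for each coefficient. Then $\D$ acts on each coefficient.

On a symmetric space, Harish-Chandra's integral formula for $\phi_\lambda$ \cite{He84} gives the weight the same meaning as in \cite{KZ}. In the flat case it is the law of the projection of $X$ to $\fa$, that is, of the diagonal or pseudo-diagonal entries. In the non-compact case it is $e^{-\ip\rho y}$ times the law of the Iwasawa projection $y$ along the negative root spaces. For a positive definite matrix, $y$ consists of the logarithms of the pivots in its LU decomposition. For unitary or symmetric unitary $X$ one has
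\[
\Sp m(\mu)=\mathbb E\prod_{j=1}^n(\det X_{j\times j})^{\mu_j-\mu_{j+1}},\qquad\mu_{n+1}=0,
\]
so \eqref{wc} is the generating function of the leading principal minors. Positivity of the weight for general $k$ is treated in \cite{Ro,MS}. We do not need it.

\section{Additive invariant ensembles}\label{s3}

We work in the flat setting. For $x\in C$, define a signed measure $\kappa_x$ on $C^*$ by
\begin{equation}\label{kflat}
\begin{split}
\int h\,\dv\kappa_x=h(0)+{}&\sum_{p\ge1}(-1)^p\sum_{\alpha_1,\dots,\alpha_p>0}k_{\alpha_1}\cdots k_{\alpha_p}\\
&\times\int_{1=t_0<t_1<\dots<t_p}h\Big(\sum_{j=1}^p(t_j-t_{j-1})(x-s_{\alpha_j}\cdots s_{\alpha_p}x)\Big)\frac{\dv t_1\cdots\dv t_p}{t_1\cdots t_p}.
\end{split}
\end{equation}
This defines $\D$ by \eqref{D}. For $\lambda\in\T$ its symbol is
\begin{equation}\label{symbol}
\Xi(x,\lambda):=\D e^{-\ip\lambda\cdot}(x)=\frac{\delta(x)^{1/2}}{c(\lambda)}e^{-\ip\lambda x}U(x,\lambda),\qquad U(x,\lambda)=\int e^{-\ip\lambda y}\kappa_x(\dv y).
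\end{equation}
The following lemma is proved in Appendix~\ref{appA}.

\begin{lemma}\label{lsymbol}
\begin{enumerate}[(a)]
\item The total variations on $\{|y|\le\ell\}$ of the terms defining $\kappa_x$ have sum $O((1+\ell)^\gamma)$, locally uniformly in $x\in C$. Moreover $\kappa_x(\{0\})=1$.
\item The function $e^{\ip\lambda x}\Xi(x,\lambda)$ is $O((1+|\lambda|)^\gamma)$ on the whole of $\T$. It extends continuously to every $i\xi$ with $\xi\in\fa$ regular.
\item For such $\xi$, $\ \sum_{\sigma\in W}\Xi(x,i\sigma\xi)=\delta(x)\,\phi_{-i\xi}(x)\,|c(i\xi)|^{-2}$.
\end{enumerate}
\end{lemma}

By (a) and dominated convergence, $\D h$ is defined and continuous on $C$ for every Schwartz function $h$. Fix $\eta\in C$, apply $\D$ to the Fourier representation of $e^{-t\ip\eta\cdot}h$, and let $t\downarrow0$ using (b). This gives
\begin{equation}\label{fourier}
\D h(x)=(2\pi)^{-r}\int_\fa\F h(\xi)\,\Xi(x,i\xi)\,\dv\xi .
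\end{equation}
Let $\mathcal M$ be the space of tempered distributions with bounded continuous Fourier transform. For $v\in\mathcal M$ and $\varepsilon>0$, define $\D_\varepsilon v$ by \eqref{fourier} with $\F h=e^{-\varepsilon|\xi|^2}\F v$. If $v$ is a finite measure, this says
\[
\D_\varepsilon v(x)=\int\D[g_\varepsilon(\cdot-y)](x)\,v(\dv y),
\]
where $g_\varepsilon$ is the centred Gaussian density of variance $2\varepsilon$. We write $m=\D v$ if
\begin{equation}\label{weak}
\int\psi\,\dv m=\lim_{\varepsilon\downarrow0}\int_C\psi\,\D_\varepsilon v\,\dv x\qquad\text{for all }\psi\in C_c^\infty(\fa)^W .
\end{equation}
These test functions determine $m$, including any mass on degenerate spectra.

\begin{theorem}[Derivative principle, flat setting]\label{tflat}
Every ensemble $m$ and its weight $w$ satisfy $m=\D w$, and $w$ is the only $W$-invariant element of $\mathcal M$ with this property. If $w$ is a Schwartz function, then $m$ has the density $f=\D w$ on $C$, given by \eqref{D} without regularisation.
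\end{theorem}

\begin{proof}
Let $v\in\mathcal M$ be $W$-invariant. Averaging over $W$ and using Lemma~\ref{lsymbol}(c), we get
\begin{equation}\label{sym}
\D_\varepsilon v(x)=\frac{\delta(x)}{(2\pi)^r|W|}\int_\fa e^{-\varepsilon|\xi|^2}\F v(\xi)\,\phi_{-i\xi}(x)\,\frac{\dv\xi}{|c(i\xi)|^2}.
\end{equation}
Since $\tilde\psi$ decays rapidly and $|c(i\xi)|^{-2}$ grows polynomially, the limit in \eqref{weak} exists and equals
\[
\frac1{(2\pi)^r|W|}\int_\fa\F v(\xi)\,\tilde\psi(-\xi)\,\frac{\dv\xi}{|c(i\xi)|^2}.
\]
For $\F v=\Sp m$ this is $\int\psi\,\dv m$, by Fubini's theorem and (F1). By (F1) the functions $\tilde\psi$ are dense among the invariant Schwartz functions. Hence these limits determine $\F v$, which proves uniqueness. If $w$ is a Schwartz function, \eqref{sym} converges locally uniformly on $\overline C$, and by \eqref{fourier} its limit on $C$ is $\D w$.
\end{proof}

Projections to $\fa$ are additive, so we obtain the following.

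\begin{corollary}[Additive convolution]
Let $A,B\in\mathfrak p$ be independent and invariant, with weights $w_A,w_B$. Then the eigenvalue law of $A+B$ is $\D(w_A*w_B)$.
\end{corollary}

The spectra of $A$ and $B$ may be deterministic, so this applies to the randomised Horn problem in every symmetry class.

\section{Multiplicative invariant ensembles}\label{s4}

\subsection{Derivative principle in the non-compact setting}

Write $\nu<\nu'$ if $\nu'-\nu\in Q_+\setminus\{0\}$. For $z\in\T$ define $\kappa_z=\sum_{\nu\in Q_+}e^{-\ip\nu z}\kappa^{(\nu)}$. Here $\kappa^{(0)}$ is the unit mass at $0$, and for $\nu\neq0$
\begin{equation}\label{kcurved}
\int h\,\dv\kappa^{(\nu)}=\sum_{p\ge1}\ \sum_{0=\nu_0<\dots<\nu_p=\nu}\ \int_{\R_+^p}h\Big(2\sum_{j=1}^pt_j\nu_j\Big)\prod_{j=1}^pV_{\nu_j-\nu_{j-1}}e^{-t_j|\nu_j|^2}\dv t_j .
\end{equation}
We define $\D$, $\Xi$, $U$ and $\D_\varepsilon$ as before, now with \eqref{ccurved} and \eqref{kcurved}.

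\begin{lemma}\label{lcurved}
The total variation $\|\kappa^{(\nu)}\|$ grows at most polynomially in $\nu$, so $\kappa_z$ is a finite measure. For $z\in\T$ and $\lambda\in\overline\T$,
\begin{equation}\label{XiPhi}
\Xi(z,\lambda)=\delta(z)\,\Phi_{-\lambda}(z)/c(\lambda).
\end{equation}
All assertions of Lemma~\ref{lsymbol} hold in the non-compact setting.
\end{lemma}

\begin{proof}
Let $B_l$ be the sum of the total variations of all terms of \eqref{kcurved}, over all $\nu$ of height $l$, with $B_0=1$. The $|V_\nu|$ of height $j$ have sum $O(j)$, and $|\nu|$ is comparable to the height of $\nu$. Removing the last step of each chain therefore gives, with a constant $b$,
\[
B_l\le\frac{b}{l^2}\sum_{j<l}(l-j)B_j\le\frac bl\sum_{j<l}B_j .
\]
Thus $\sum_{j\le l}B_j\le\prod_{j=1}^l(1+b/j)=O(l^b)$.

The Laplace transform $U_\nu(\lambda)$ of $\kappa^{(\nu)}$ satisfies $U_0=1$ and
\begin{equation}\label{rec}
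\big(|\nu|^2+2\ip\lambda\nu\big)U_\nu(\lambda)=\sum_{\nu'<\nu}V_{\nu-\nu'}U_{\nu'}(\lambda).
\end{equation}
By (F3), this is the recursion for the coefficients of $e^{\ip\lambda z}\delta^{1/2}\Phi_{-\lambda}$, and \eqref{XiPhi} follows. Part (a) of Lemma~\ref{lsymbol} is now clear. Part (b) follows from $|U(x,\lambda)|\le\|\kappa_x\|$ and Stirling's formula. Part (c) is the expansion of $\phi_{-i\xi}$ in (F3), because $c(i\sigma\xi)c(-i\sigma\xi)=|c(i\xi)|^2$.
\end{proof}

\begin{theorem}[Derivative principle, non-compact setting]\label{tnc}
Every ensemble satisfies $m=\D w$ in the sense of \eqref{weak}, and $w$ is the only $W$-invariant element of $\mathcal M$ with this property. If $w$ is a Schwartz function, then $m$ has the density $\D w$.
\end{theorem}

\begin{proof}
The proofs of \eqref{fourier} and Theorem~\ref{tflat} use only Lemma~\ref{lsymbol} and (F1).
\end{proof}

On a symmetric space the spherical transform turns products of independent bi-invariant group elements into pointwise products. For example, if $A$ and $B$ are independent invariant positive definite matrices with real, complex or quaternion entries, then the logarithms of the eigenvalues of $A^{1/2}BA^{1/2}$ have the law $\D(w_A*w_B)$.

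\subsection{Derivative principle in the compact setting}

The same operator serves here, evaluated at complex points $z\in\T$.

\begin{theorem}[Derivative principle, compact setting]\label{tc}
For every ensemble $m$ on $\mathbb T$, with weight \eqref{wc},
\begin{equation}\label{dpc}
m=\frac1{|W|}\sum_{\sigma\in W}\ \lim_{\varepsilon\downarrow0}\ \D w(\varepsilon\rho+i\sigma\theta)\,\dv\theta ,
\end{equation}
where each limit exists as a distribution on $\mathbb T$. The weight is the only series $\sum_{\mu\in\Lambda_+}a_\mu e^{-\ip{\mu+\rho}z}$ with polynomially bounded coefficients that satisfies \eqref{dpc}.
\end{theorem}

\begin{proof}
Let $v$ be any such series. Since $\kappa_z$ is finite, $\D$ acts term by term. By \eqref{XiPhi}, $\D v=\sum_\mu a_\mu c(\mu+\rho)^{-1}H_\mu$, where
\begin{equation}\label{H}
H_\mu(z)=\delta\,\Phi_{-\mu-\rho}=e^{-\ip\mu z}U(z,\mu+\rho)\prod_{\alpha>0}\big(1-e^{-\ip\alpha z}\big)^{k_\alpha}=\sum_{\nu\in Q_+}b_\nu(\mu)e^{-\ip{\mu+\nu}z}.
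\end{equation}
Here $b_0=1$, and by Lemma~\ref{lcurved} the $b_\nu(\mu)$ are polynomially bounded in $\nu$, uniformly in $\mu$. Also $|\mu+\nu|^2\ge|\mu|^2+|\nu|^2$. So $\D v$ is a Fourier series on $\mathbb T$ with polynomially bounded coefficients, and the limit exists.

We claim that the constant term $J$ of $H_\mu P_{\mu'}$ is $1$ if $\mu=\mu'$ and $0$ otherwise. Comparing exponents shows that $J=1$ for $\mu'=\mu$, and that $J=0$ unless $\mu'-\mu\in Q_+$. Now $J$ is the integral of $\delta\,\Phi_{-\mu-\rho}P_{\mu'}$ over the shifted torus $\rho+i\mathbb T$, on which $L$ is regular. Integration by parts gives $|\mu+\rho|^2J=|\mu'+\rho|^2J$. If $\mu'>\mu$, then $|\mu'+\rho|>|\mu+\rho|$, so $J=0$. This proves the claim.

It follows that the right side of \eqref{dpc}, with $v$ in place of $w$, pairs with $\phi_{\mu+\rho}(i\theta)=c(\mu+\rho)P_\mu(i\theta)$ to give $a_\mu$. By (F4), these pairings determine an invariant distribution. So that side equals $m$ exactly when $a_\mu=\Sp m(\mu)$ for all $\mu$.
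\end{proof}

\section{A closed form for all Dyson indices}\label{s5}

Let $\fa=\R^n$, $R=\{e_i-e_j\}$, $C=\{x_1>\dots>x_n\}$ and $k=\beta/2>0$. Put
\[
c_n=\prod_{l=1}^n\frac{\Gamma(k)}{\Gamma(lk)}.
\]
This is $|W|/M$ in the flat setting, by Mehta's integral, and $\tilde c(\rho)$ in the curved ones. Let $\Omega_\pm=\R^n\pm iC$, with the further restriction $|\im(z_1-z_n)|<2\pi$ in the curved settings. For $z\in\Omega_\pm$ and $t=(t_{ij})_{i<j}$ with $t_{ij}\ge0$, set
\[
y(t)=\sum_{i<j}t_{ij}(e_i-e_j),\qquad z^{(l)}_i=z_i+\sum_{j>l}t_{ij}\quad(i\le l\le n),
\]
\begin{equation}\label{omega}
\omega(z,t)=\prod_{l=2}^n\frac{\prod_{i<j<l}\s(z_i^{(l-1)}-z_j^{(l-1)})^{2k}}{\prod_{i<j\le l}\s(z_i^{(l-1)}-z_j^{(l)})^{k}\ \prod_{i<j<l}\s(z_i^{(l)}-z_j^{(l-1)})^{k}}.
\end{equation}
No value of $\s$ here is real, and we take principal powers. Define
\begin{equation}\label{K}
K_z(h)=\int_{\R_+^{n(n-1)/2}}\omega(z,t)\,\big[\Delta(-\partial)h\big](y(t))\prod_{i<j}\frac{\s(t_{ij})^{-k}\,\dv t_{ij}}{\Gamma(1-k)} .
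\end{equation}

\begin{theorem}[Derivative principle for all $\beta>0$]\label{tA}
Let $h$ be a Schwartz function in the flat setting, or $h\in C_c^\infty(\R^n)$ in the non-compact one. For every $x\in C$,
\begin{equation}\label{closed}
\D h(x)=c_n\,\delta(x)\lim_{\Omega_+\ni z\to x}K_z\big(h(x+\cdot)\big).
\end{equation}
\end{theorem}

For $\beta=2$ each factor $\s(t)^{-k}/\Gamma(1-k)$ is the Dirac distribution, and the flat formula is \eqref{classical}. For every even $\beta$ these factors are supported at $0$, so \eqref{closed} is a differential operator. The proof rests on the next lemma, proved in Appendix~\ref{appB}.

\begin{lemma}\label{lA}
Let $\lambda\in C$ be generic, with all $\lambda_i-\lambda_{i+1}$ sufficiently large. Then $I(z,\lambda)=e^{-\ip\lambda z}K_z(e^{-\ip\lambda\cdot})$ continues analytically across $C$ from each of $\Omega_\pm$. Both continuations satisfy $c_n\delta(x)I(x,\lambda)=\Xi(x,\lambda)$.
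\end{lemma}

\begin{proof}[Proof of Theorem~\ref{tA}]
The arguments of $\s$ in \eqref{omega} have imaginary parts $\im(z_i-z_j)$, and $|y(t)|$ is comparable to $|t|$. Hence there is an $N$ such that, for $z\in\Omega_\pm$ near a compact subset of $C$,
\[
|K_z(h)|\le\mathrm{const}\cdot\Big(\min_{i<j}|\im(z_i-z_j)|\Big)^{-N}\sup_{y\in C^*,\ |a|\le N}\varpi(y)^N|\partial^ah(y)| .
\]
Here $\varpi(y)=1+|y|$ in the flat setting and $\varpi(y)=e^{|y|}$ otherwise. So the holomorphic function $z\mapsto K_z(h)$ has distributional boundary values on $C$ from both wedges \cite[Theorem 3.1.15]{Ho}.

Pair either boundary value with $\psi\in C_c^\infty(C)$. The result is a distribution in $h$, supported in $C^*$ and of at most exponential growth. By Lemma~\ref{lA}, it has the same Laplace transform as
\[
h\mapsto\int_C\psi(x)\,\frac{\D[h(\cdot-x)](x)}{c_n\delta(x)}\,\dv x .
\]
Both boundary values therefore equal the continuous function $\D[h(\cdot-x)](x)/(c_n\delta(x))$. By the edge-of-the-wedge theorem, $K_z(h)$ extends holomorphically to a neighbourhood of $C$. The convergence is thus pointwise, which is \eqref{closed}.
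\end{proof}

For $\beta<2$ the limit can be taken under the integral, leaving a real formula. For $2\le l\le n$, $x_1>\dots>x_l$ and $a\in\R^{n-l}$, put
\[
\mathcal I_lG(x,a)=\frac{\Gamma(k)}{\Gamma(lk)\Gamma(1-k)^{l-1}}\int_{y_1>\dots>y_{l-1}}\frac{\chi(x,y)\,\Delta(y)^{\beta}}{\prod_{i,j}|x_i-y_j|^{k}}\,G\Big(y,\sum_ix_i-\sum_jy_j,a\Big)\dv y,
\]
where
\[
\chi(x,y)=\prod_{i=1}^{l-1}\frac{\sin(\pi kN_i)}{\sin(\pi k)},\qquad N_i=\#\{j:y_j>x_i\}-i+1 .
\]

\begin{corollary}[Real form]\label{creal}
In the flat setting let $0<\beta<2$, and let the weight $w$ be a Schwartz function. Then
\[
f=\Delta^\beta\ \mathcal I_n\cdots\mathcal I_2\,\Delta(-\partial)w .
\]
Each $\mathcal I_l$ here converges absolutely, and its result extends to a Schwartz function symmetric in the first $l$ variables. For $\beta=1$ this is \eqref{realsym}.
\end{corollary}

\begin{proof}
Let $\mathcal B_l$ be the operator $\delta^{-1}\D$ for $A_{l-1}$, acting on Schwartz functions symmetric in the first $l$ variables, with $\mathcal B_1$ the identity. By \eqref{sym}, it is the Fourier transform followed by a multiple of the inverse Dunkl transform. So it is continuous in the Schwartz topology, and it preserves the dense subspace $\mathcal H$ of polynomials times $e^{-|x|^2/2}$ \cite{dJ93}. It suffices to prove
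\begin{equation}\label{step}
\mathcal B_lh=\mathcal I_lG,\qquad G=\mathcal B_{l-1}\prod_{i<l}(\partial_l-\partial_i)h .
\end{equation}
Since $k<1$ and the $x_i$ are distinct, the kernel of $\mathcal I_l$ is a tempered measure. We may therefore take $h\in\mathcal H$ and $l=n$.

The function $c_nK_z(h(z+\cdot))$ is holomorphic on $\Omega_+$. By Theorem~\ref{tA} and the uniform boundedness principle, it has the boundary values $\mathcal B_nh$ on $C$. As $\mathcal B_nh$ is entire, the two agree on all of $\Omega_+$. Apply the same fact, for $n-1$, to the integrations over the $t_{ij}$ with $j<n$. With $y_i=z_i+t_{in}$ this gives
\[
\mathcal B_nh(z)=\frac{c_n}{c_{n-1}}\int\frac{\prod_{i<j<n}(y_i-y_j)^{2k}\ G(y,\sum z_i-\sum y_j)}{\prod_{i<j\le n}(y_i-z_j)^k\prod_{i<j<n}(z_i-y_j)^k}\prod_{i<n}\frac{t_{in}^{-k}\,\dv t_{in}}{\Gamma(1-k)} .
\]
Let $z\to x\in C$, by dominated convergence. We obtain an integral over $y_i>x_i$ of the absolute value of the kernel, times $G$, times the phase
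\[
\prod_{i<n}\exp\Big(\pi\sqrt{-1}\,k\big(2\,\#\{j>i:y_j>y_i\}-\#\{j>i:y_j>x_i\}\big)\Big).
\]

Fix the set $\{y_1,\dots,y_{n-1}\}$ and sum over its admissible labellings. Once $y_1,\dots,y_{i-1}$ are chosen, there are $N_i$ choices for $y_i$. The second count is then $N_i-1$, and the first takes each value $0,\dots,N_i-1$ once. The sum is thus $\chi(x,y)$. If no labelling is admissible, some $N_i$ vanishes, because $N_1\ge0$ and $N_{i+1}\ge N_i-1$. Then $\chi=0$ as well. This proves \eqref{step}.

For $k=1/2$, $\chi$ vanishes as soon as some $N_i$ equals $0$ or $2$. Since also $N_{n-1}\le1$, it is non-zero only if all $N_i=1$. This is the interlacing condition in \eqref{realsym}.
\end{proof}

\section{Locality of the derivative principle}\label{s6}

In the compact setting we compare the density $f$ of $m$ with the symmetrised boundary value $g(\theta)=|W|^{-1}\sum_\sigma w(i\sigma\theta)$ of the weight. For the unitary group, $g$ is the weight of \cite{KZ} up to normalisation and a central character.

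\begin{theorem}[Locality]\label{tloc}
\begin{enumerate}[(a)]
\item Let $R$ be reduced and let all $k_\alpha$ be integers. Then, off the walls, $f$ is obtained from $w$ (from $g$ in the compact setting) by a differential operator.
\item Suppose that $\pi_k$ is not a polynomial and that the setting is flat or non-compact. For each $x\in C$ there are two ensembles with densities $f_1,f_2\in\delta\cdot C_c^\infty(\fa)^W$ whose weights agree near $Wx$, while $f_1(x)\ne f_2(x)$.
\item Suppose that $\pi_k$ is not a polynomial and that the setting is compact. On no non-empty open set $\mathcal O\subset\fa$ is there a linear differential operator $D$, of finite order and with smooth coefficients, such that $f=Dg$ for all ensembles for which \eqref{wc} is a finite sum.
\end{enumerate}
For a symmetric space, (a) applies if all root multiplicities are even, and (b) or (c) applies otherwise.
\end{theorem}

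Part (b) strengthens the negative result of \cite{KZ} even for real symmetric matrices. At every regular point it excludes all rules that use only the germ of the weight, including non-linear ones and those of infinite order.

\begin{proof}
(a) This follows from known results on shift operators. In the flat setting there is a differential operator that maps $\sum_\sigma e^{-i\ip{\sigma\xi}\cdot}$ to $\phi_{-i\xi}|c(i\xi)|^{-2}$ for all $\xi$ \cite{dJ06}, and we insert it in \eqref{sym}. In the curved settings there is a $W$-invariant differential operator that maps $e^{-\ip\lambda\cdot}$ to $\delta\Phi_{-\lambda}/c(\lambda)$ for all $\lambda$ \cite{HS,OP}. By \eqref{XiPhi} it is $\D$.

(b) Write $\pi_k(-\partial)=\prod_{\alpha>0}(-\partial_\alpha)^{k_\alpha}$. The distribution $h\mapsto[\pi_k(-\partial)h](0)$ has Laplace transform $\pi_k$, so it is not supported at $0$. Choose a real $h\in C_c^\infty(\fa\setminus\{0\})$ on which it is non-zero, and put $h_\varepsilon=h((\cdot-x)/\varepsilon)$.

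Rescale $t$ in \eqref{cflat} or \eqref{ccurved}. This shows that the functions $y\mapsto\varepsilon^\gamma[c(-\partial)^{-1}h_\varepsilon](x+\varepsilon y)$ on $C^*$ have a common bounded support and converge uniformly to a positive multiple of $\pi_k(-\partial)h$. Since $\kappa_x$ is locally finite and $\kappa_x(\{0\})=1$, the quantity $\varepsilon^\gamma\D h_\varepsilon(x)$ has a non-zero limit.

Take a non-zero $h^0\ge0$ in $C_c^\infty(\fa\setminus C^*)$ and rescale it in the same way. Put
\[
v=\sum_{\sigma\in W}(h_\varepsilon-a\,h^0_\varepsilon)\circ\sigma ,
\]
with $a\in\R$ chosen so that $\int v(y)e^{\ip\rho y}\dv y=0$. For $\sigma\ne e$ the point $\sigma x$ lies outside the closed set $x+C^*$. Hence, for small $\varepsilon$, $v$ vanishes near $Wx$ and $\D v(x)=\D h_\varepsilon(x)\ne0$.

By (F1) there is a real $F\in C_c^\infty(\fa)^W$ with $\tilde F=\F v$. By \eqref{sym}, $\delta F=\D v$. Since $\phi_\rho=1$, the choice of $a$ gives $\int_C\delta F\,\dv x=0$. Choose a probability density $f_1=\delta F_1$ with $F_1\in C_c^\infty(\fa)^W$ positive on the support of $F$. For small $\tau>0$, $f_2=f_1+\tau\delta F$ is a probability density, and the two weights differ by $\tau v$.

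(c) Suppose that $D$ exists. By (F4), the linear span of the ensembles in question contains, for each $\mu\in\Lambda_+$, a measure with weight $e^{-\ip{\mu+\rho}z}$. Theorem~\ref{tc} then gives, on $\mathcal O$,
\begin{equation}\label{cloc}
c(\mu+\rho)^{-1}\sum_\sigma H_\mu(i\sigma\theta)=D\sum_\sigma e^{-i\ip{\mu+\rho}{\sigma\theta}} .
\end{equation}
Choose $\psi\in C_c^\infty(\mathcal O)$ with $J=\int\psi(\theta)\prod_{\alpha>0}(1-e^{-i\ip\alpha\theta})^{k_\alpha}\dv\theta\ne0$. Pair \eqref{cloc} with $\psi(\theta)e^{i\ip\mu\theta}$, where $\mu=N\mu_0$, $\mu_0\in\Lambda\cap C$ and $N\to\infty$.

For $\sigma\ne e$ and $\nu\in Q_+$ we have $|\mu-\sigma\mu+\nu|\ge\mathrm{const}\cdot(N+|\nu|)$. So by \eqref{H} and the rapid decay of $\F\psi$, the terms with $\sigma\ne e$ tend to zero on both sides. The remaining term on the right is a polynomial $Q(\mu)$. By \eqref{rec}, $U_\nu(\mu+\rho)\to0$ for each $\nu\ne0$. By dominated convergence, the remaining term on the left is $c(\mu+\rho)^{-1}(J+o(1))$. Stirling's formula now gives
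\[
Q(N\mu_0)\sim b\,N^\gamma\pi_k(\mu_0),
\]
with $b\neq0$ independent of $\mu_0$. Thus $\gamma$ is an integer, and $b\pi_k$ agrees with the homogeneous part of $Q$ of degree $\gamma$ on a dense set of rays in $C$. So $\pi_k$ is a polynomial, a contradiction.

Finally, $\pi_k$ is a polynomial exactly when $k_\alpha+k_{2\alpha}\in\Z$ for all indivisible $\alpha\in R$. If a symmetric space has restricted roots $\alpha$ and $2\alpha$, then $d_\alpha$ is even and $d_{2\alpha}$ is odd \cite[Chapter X]{He78}. So $\pi_k$ is a polynomial exactly when all $d_\alpha$ are even, and then $R$ is reduced.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Concluding remarks}\label{s7}

One formula, \eqref{D}, gives the derivative principle on all symmetric spaces. Up to covering and duality, the irreducible spaces on which it is a differential operator are the compact groups, $\mathrm{SU}(2n)/\mathrm{USp}(2n)$, $E_6/F_4$ and the odd-dimensional spheres, together with their tangent spaces. In particular, the Abel integral found in \cite{KZ} for complex rectangular matrices cannot be removed.

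Two points are not settled here. Outside type $A$ our kernel is an explicit convergent series, and we have not reduced it to a finite-dimensional integral. In the compact setting we exclude differential operators of finite order, which is weaker than the statement about germs in Theorem~\ref{tloc}(b).

\appendix

\section{Proof of Lemma~\ref{lsymbol}}\label{appA}

Fix $x\in C$. On $\C^W$, with standard basis $\one_\sigma$, put
\[
(s_\alpha v)_\sigma=v_{s_\alpha\sigma},\qquad S=\sum_{\alpha>0}k_\alpha s_\alpha,\qquad A(\lambda)=\operatorname{diag}\big(\ip{x-\sigma x}\lambda\big)_{\sigma\in W}.
\]
We study the equation
\begin{equation}\label{ode}
v'(t)=\big(A(\lambda)+S/t\big)v(t).
\end{equation}
If $T_\eta g=-\ip\eta\lambda g$ for all $\eta$, then evaluating $T_{\sigma x}g$ at $t\sigma x$ shows that
\begin{equation}\label{ray}
v_\sigma(t)=t^\gamma e^{t\ip x\lambda}g(t\sigma x)
\end{equation}
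solves \eqref{ode}.

\subsection*{Step 1: convergence}
For $\lambda\in\T$ let $a=\min_{\sigma\ne e}\re\ip{x-\sigma x}\lambda>0$ and
\[
\mathcal Nv(t)=\int_t^\infty e^{-(s-t)A(\lambda)}Sv(s)\,\frac{\dv s}s .
\]
For $t_*\ge1/a$, use the norm $\|v\|=\sup_{t\ge t_*}\max\big(|v_e(t)|,\sqrt{at}\max_{\sigma\ne e}|v_\sigma(t)|\big)$. The component $(Sv)_e$ does not involve $v_e$. Hence
\[
|(\mathcal Nv)_e(t)|\le\frac{2\gamma\|v\|}{\sqrt{at}},\qquad|(\mathcal Nv)_\sigma(t)|\le\frac{\gamma\|v\|}{at}\quad(\sigma\ne e),
\]
and $\|\mathcal N\|\le2\gamma/\sqrt{at_*}$. Take $t_*=(1+16\gamma^2)/a$, so that $\|\mathcal N\|\le1/2$.

For real $\lambda$, all $\mathcal N^p\one_e$ are non-negative. The partial sums $v^{(p)}=\sum_{j\le p}\mathcal N^j\one_e$ have entries at most $2$ for $t\ge t_*$. For $t<t_*$ they satisfy
\[
v^{(p)}(t)=e^{-(t_*-t)A(\lambda)}v^{(p)}(t_*)+\int_t^{t_*}e^{-(s-t)A(\lambda)}Sv^{(p-1)}(s)\,\frac{\dv s}{s},
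\]
so by induction their entries are at most $2(t_*/t)^\gamma$.

Expanding each $S$ shows that the sum of the entries of $(-\mathcal N)^p\one_e$ at $t=1$ is the Laplace transform of the $p$th term of \eqref{kflat}. Therefore the series \eqref{kflat} without its signs has Laplace transform $O((1+1/a)^\gamma)$. Taking $\lambda=\eta/(1+\ell)$ with a fixed $\eta\in C$ proves the bound in (a). No term with $p\ge1$ has mass at $0$, because $x-s_{\alpha_p}x\ne0$. This proves (a).

Let $u(\lambda)$ be the value of $\sum_p(-\mathcal N)^p\one_e$ at $t=1$. It is holomorphic on $\T$, and $U(x,\lambda)=\sum_\sigma u_\sigma(\lambda)$. By scaling, the value at $t$ is $u(t\lambda)$. This function of $t$ satisfies $v=\one_e-\mathcal Nv$, and hence \eqref{ode}. The estimates above show that $u$ is bounded when $a$ is bounded below, and that $u(\lambda)\to\one_e$ as $a\to\infty$, uniformly in $\im\lambda$.

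\subsection*{Step 2: uniqueness}
\emph{For $\lambda\in\T$, every solution $v$ of \eqref{ode} with polynomial growth at infinity equals $b\,u(t\lambda)$, where $b=\lim_{t\to\infty}v_e(t)$.}

Indeed, $v_\sigma=-(\mathcal Nv)_\sigma$ for $\sigma\ne e$, because the difference is a multiple of a growing exponential. So $v=O(t^q)$ implies $v_\sigma=O(t^{q-1})$ and $v_e'=O(t^{q-2})$. Starting from a half-integer $q$, we descend to $q=1/2$. Then $v_e$ has a limit $b$, the norm $\|v\|$ is finite, and $v=b\one_e-\mathcal Nv$. Since $\mathcal N$ is a contraction, the claim follows.

\subsection*{Step 3: the boundary of the tube}
Consider, in the variable $\lambda$, the operators
\[
\nabla_\eta=\partial_\eta-A(\eta)-\sum_{\alpha>0}k_\alpha\frac{\ip\alpha\eta}{\ip\alpha\lambda}s_\alpha .
\]
Up to conjugation by a scalar function they form the Knizhnik--Zamolodchikov connection of the Dunkl operators, so they commute \cite{Op93}. Equation \eqref{ode} says that $\sum_j\lambda_j\nabla_ju=0$, in orthonormal coordinates. Applying $\nabla_\eta$ shows that $t\,(\nabla_\eta u)(t\lambda)$ solves \eqref{ode}. This solution is $O(t)$. Its $e$-component tends to $0$, by Cauchy's estimate and because $u(t\lambda)\to\one_e$ locally uniformly in $\lambda$. By Step 2, $\nabla_\eta u=0$ for all $\eta$. In particular, $u$ extends holomorphically to a neighbourhood of every regular $i\xi$.

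Fix $\eta\in C$ and use the Hermitian norm. We have $A(\eta)\ge0$, and each $s_\alpha$ is self-adjoint of norm one. Hence, for $s\ge0$,
\[
\frac{\dv}{\dv s}|u(\lambda+s\eta)|^2\ge-2|u(\lambda+s\eta)|^2\sum_{\alpha>0}k_\alpha\re\frac{\ip\alpha\eta}{\ip\alpha{\lambda+s\eta}} .
\]
This says that $|\pi_ku|(\lambda+s\eta)$ is non-decreasing. So $|\pi_ku|(\lambda)\le|\pi_ku|(\lambda+\eta)=O((1+|\lambda|)^\gamma)$, which proves (b).

For regular $\xi$, integrate $\nabla_\eta u=0$ backwards along $it\xi+s\eta$, $0\le s\le\sqrt t$. On this segment the reflection terms have coefficients $O(1/t)$. Duhamel's formula gives
\begin{equation}\label{imag}
u(it\xi)=e^{-\sqrt tA(\eta)}u(it\xi+\sqrt t\,\eta)+O(t^{-1/2})\longrightarrow\one_e\qquad(t\to\infty).
\end{equation}

\subsection*{Step 4: expansion of the spherical function}
By \eqref{ray}, $Z_\sigma(t)=t^\gamma e^{-t\ip x\lambda}E(t\sigma x,\lambda)$ solves \eqref{ode} with $-\lambda$ in place of $\lambda$. The matrix $S$ is symmetric and anticommutes with $\operatorname{diag}(\sgn\sigma)$. Therefore
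\[
B(\lambda)=\sum_\sigma\sgn(\sigma)\,u_\sigma(t\lambda)Z_\sigma(t)
\]
does not depend on $t$.

Let $\lambda\in C$. By (F2), $Z=O(t^\gamma)$ and $Z_e$ is bounded. For $\sigma\ne e$, variation of constants shows that $Z=O(t^q)$ implies $Z_\sigma=O(t^{q-1})$. So $Z$ is bounded. Letting $t\to\infty$ and using \eqref{RJ}, we find
\[
B(\lambda)=\frac M{\pi_k(x)\pi_k(\lambda)} .
\]
By analytic continuation this holds on $\T$ and at every regular $\lambda=i\xi$.

Now take $\lambda=i\xi$ regular. As $S$ is central in the group algebra, the vectors
\[
Z^\tau_\sigma(t)=e^{-it\ip x{\xi-\tau\xi}}\,u_{\tau\sigma}(-it\tau\xi),\qquad\tau\in W,
\]
solve the same equation as $Z$. By \eqref{imag}, $Z^\tau(t)=e^{-it\ip x{\xi-\tau\xi}}\one_{\tau^{-1}}+o(1)$. So they form a basis of solutions, and $Z=\sum_\tau b_\tau Z^\tau$ is bounded. Consequently
\[
B(i\xi)=\lim_{t\to\infty}Z_e(t)=\lim_{t\to\infty}t^\gamma e^{-it\ip x\xi}E(tx,i\xi)
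\]
for every regular $\xi$. Since $E(t\tau^{-1}x,i\xi)=E(tx,i\tau\xi)$, comparing the components indexed by $\tau^{-1}$ gives $b_\tau=B(i\tau\xi)$. Summing all components at $t=1$ yields
\[
\pi_k(x)\,\phi_{i\xi}(x)=\sum_{\tau\in W}c(i\tau\xi)\,e^{i\ip{\tau\xi}x}\,U(x,-i\tau\xi).
\]
Replace $\xi$ by $-\xi$ and multiply by $\pi_k(x)|c(i\xi)|^{-2}$. This gives (c). \qed

\section{Proof of Lemma~\ref{lA}}\label{appB}

\subsection*{Step 1: the differential equations}
We show by induction on $n$ that $I=I_n$ solves \eqref{system} with parameter $-\lambda$. The case $n=1$ is trivial. Multiplication by $e^{b\sum z_i}$ shifts the parameter by $(b,\dots,b)$, so we may assume $\lambda=(\lambda',0)$. By \eqref{omega} and \eqref{K}, $I_n$ is then a constant multiple of
\begin{equation}\label{recI}
\int_{y_j\in z_j+\R_+}\Pi(z,y)\,\delta(y)\,I_{n-1}(y,\lambda')\,\frac{\dv y}{\Gamma(1-k)^{n-1}},\qquad\Pi(z,y)=\prod_{i\le n,\ j<n}\s(y_j-z_i)^{-k},
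\end{equation}
with any continuous choice of branches.

The kernel satisfies the well-known identity
\begin{equation}\label{kernel}
L_p^{(z)}\Pi=L_{\check p}^{(y)}\Pi,\qquad\check p(\mu)=p(-\mu,0).
\end{equation}
Indeed, in the curved settings, the Cauchy identity for Jack polynomials \cite[VI.10]{Ma95} expands $\Pi$, where all $\re(y_j-z_i)>0$, into products of joint eigenfunctions. Their parameters are $(\mu,0)$ in $z$ and $-\mu$ in $y$, where $\mu_i-k(n-i)$, $i<n$, are the parts of a partition. The flat identity follows by scaling. After division by $\Pi$ both sides are polynomial in $k$, so \eqref{kernel} holds for all complex $k$.

Let $k$ vary in a large disc about $0$, and take the gaps of $\lambda$ large accordingly. Then all integrands decay exponentially with their derivatives, and all integrals are holomorphic in $k$. When $\re k$ is sufficiently negative, the integrand of \eqref{recI} vanishes to high order at the endpoints $y_j=z_j$. For each of the $n$ generators $p$ we may then differentiate under the integral, apply \eqref{kernel}, and integrate by parts without boundary terms. The induction hypothesis gives $L_pI_n=p(-\lambda',0)I_n$. By analyticity this holds on the whole disc. In particular, $I$ continues across $C$.

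\subsection*{Step 2: the curved settings}
Let $\re z\to\infty$ along a ray in $C$, with $\im z$ fixed. Since $\s(\zeta)\sim e^{\zeta/2}$, the product \eqref{omega} telescopes and $e^{\ip\rho z}\omega(z,t)\to e^{-\frac k2\sum t_{ij}}$. This holds with all $t$-derivatives, dominated by a fixed exponential in $|t|$. By the beta integral,
\[
e^{\ip{\lambda+\rho}z}I(z,\lambda)\longrightarrow\Delta(\lambda)\prod_{i<j}\frac{\Gamma(\lambda_i-\lambda_j+k)}{\Gamma(\lambda_i-\lambda_j+1)}=\frac1{\tilde c(\lambda)} .
\]
By (F3), $I$ is a linear combination of the $\Phi_{-\sigma\lambda}$ on $\Omega_\pm\cap\T$. Along a generic ray, the functions $e^{\ip{\lambda+\rho}z}\Phi_{-\sigma\lambda}$ with $\sigma\ne e$ grow at distinct exponential rates. Hence $I=\Phi_{-\lambda}/\tilde c(\lambda)$, and \eqref{XiPhi} gives the assertion.

\subsection*{Step 3: the flat setting}
For $s>0$ we have $\omega(sz,t)=s^{-\gamma}\omega(z,t/s)$, and $\omega(z,0)=\pi_k(z)^{-1}$. Hence, locally uniformly in $z\in\Omega_\pm$,
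\begin{equation}\label{asy}
\pi_k(sz)\,e^{s\ip\lambda z}I(sz,\lambda)\longrightarrow\Delta(\lambda)\prod_{i<j}(\lambda_i-\lambda_j)^{k-1}=\pi_k(\lambda)\qquad(s\to\infty).
\end{equation}
Fix a sign, and extend $I$ symmetrically to the disjoint union of the sets $\sigma\Omega_\pm$. Choose a polynomial $q$ that equals $1$ at $-\lambda$ and $0$ on the rest of $-W\lambda$, and put $g=q(T)I$. Since $\lambda$ is regular, the polynomials $p-p(-\lambda)$, with $p$ invariant, generate the ideal of $-W\lambda$. So Step 1 gives $T_\eta g=-\ip\eta\lambda g$ and $\sum_\sigma g(\sigma z)=I(z,\lambda)$.

Take $z=e^{\pm i\vartheta}x$ with $x\in C$ and $0<\vartheta<\pi/2$. As in \eqref{ray}, the vector with entries $\pi_k(sz)e^{s\ip\lambda z}g(s\sigma z)$ solves \eqref{ode} in the variable $s$, with parameter $e^{\pm i\vartheta}\lambda\in\T$. It grows at most polynomially, by \eqref{asy} and Cauchy's estimates. The sum of its entries tends to $\pi_k(\lambda)$. Step 2 of Appendix~\ref{appA} now gives
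\[
\pi_k(z)\,e^{\ip\lambda z}I(z,\lambda)=\pi_k(\lambda)\,U(x,e^{\pm i\vartheta}\lambda).
\]
Letting $\vartheta\downarrow0$ and comparing with \eqref{symbol} finishes the proof. \qed

\end{document}
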